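\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{A Sharp Gaussian Bound on High Energy String Scatterings in Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tree amplitudes for $2\to n-2$ closed bosonic strings on any
torus are bounded, apart from their poles, by a power of the energy times
$2^{-\alpha'P_\perp^2}$. Here $P_\perp^2$ is the sum of the squared transverse
momenta of the outgoing strings. The bound covers arbitrary states of fixed
levels, provided that strings with an unexcited left or right sector carry a
finite fraction of the energy. It is uniform in the angles, Kaluza--Klein
momenta and winding numbers, and its exponent is optimal for every $n$. It
rules out the hard power-law regimes proposed for winding strings. At four
points we also show that the infinite linear relations persist at arbitrarily
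large winding.
\end{abstract}
\maketitle

\section{Introduction and Overview}

Two properties distinguish hard string scattering from its field theory
counterpart. The four-point amplitude decreases exponentially with the energy
\cite{GM}, and the amplitudes of different states at one mass level become
proportional to each other \cite{Gross,CHLTY}.

Mende \cite{Mende} suggested that winding modes can turn the exponential into a
power. Lee and Yang \cite{LY} studied one excited and three unexcited closed
strings on a torus. They obtained linear relations at fixed winding. In a
``Mende regime'', where the winding mass is comparable to the energy, they
reported a power law together with the loss of these relations. Lee, Takimi and
Yang \cite{LTY} later found that this regime is exponentially soft. They related
power laws to small scattering angles in 26 dimensions, and proposed a new
fixed angle power-law regime of ``super-high'' winding. They also found no
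linear relations once the compact momenta are as large as the noncompact ones.
This picture is retained in \cite{HLY,Review}.

These works concern four strings, for which the amplitude is known in closed
form. Much less has been proved at higher multiplicity, even without
compactification. Arkani-Hamed, Figueiredo and Remmen \cite{AFR} established
exponential suppression of the open string integral in its region of
convergence, and raised the problem of going beyond it. For $n\geq5$ that region
contains no hard $2\to n-2$ process, since two outgoing strings are adjacent in
every ordering. Physical kinematics has been studied numerically by Eberhardt
and Mizera \cite{EM}, and saddle point expansions are developed in
\cite{KS,LLY}. A Gaussian cutoff in transverse momentum has long been known for
the one-particle inclusive spectrum of the dual model \cite{DKTW}. We know of no
earlier bound on the physical $n$-point amplitude.

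In this paper we prove such a bound, Eq.~(\ref{main}), for all $n$ and all
tori, with the best possible exponent. It shows that an amplitude can be as
large as an inverse power of the energy $E$ only if every transverse momentum is
$O(\sqrt{\log E})$, whatever the winding. We also show that the four-point
ratios of \cite{CHLTY} hold uniformly in the compact momenta. All results are at
tree level.

The main new step is a deformation of moduli space into a region where the
Koba--Nielsen factor is Gaussian small. It uses the light-cone map
\cite{Mandelstam} and the flow lines of its real part, which Salvatore
\cite{Salvatore} used to relate configuration spaces to cacti. We combine it
with an inequality of Nehari \cite{Nehari}. No choice of a dominant saddle is
needed.

\section{High Energy Scattering}

Take the closed bosonic string on a torus with any constant metric and
$B$-field, and set $\alpha'=2$. String $j$ has levels $N_{j\chi}$ and
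26-dimensional momenta
\begin{equation}
k_{j\chi}=(E_j,\vec q_j,K_{j\chi}),\qquad
-k_{j\chi}^2=M_{j\chi}^2=2(N_{j\chi}-1),\qquad \chi=L,R .
\end{equation}
The compact momenta obey $K_{iL}\cdot K_{jL}-K_{iR}\cdot K_{jR}\in\mathbb Z$. We
consider $1+2\to3+\dots+n$, with $n\ge4$ and all $E_j>0$, in the frame
$\vec q_1+\vec q_2=0$. Let $\vec q_{j\perp}$ be the part of $\vec q_j$ normal to
the beam, and put
\begin{equation}
E=E_1+E_2,\qquad s_\chi=-(k_{1\chi}+k_{2\chi})^2\le E^2,\qquad
P_\perp^2=\sum_{j\geq3}|\vec q_{j\perp}|^2 .
\end{equation}

The momentum of an unexcited sector is spacelike. To control it we fix
$\eta>0$ and assume throughout that
\begin{equation}
E_j\geq\eta E\quad\text{whenever } N_{jL}=0\text{ or }N_{jR}=0. \label{H}
\end{equation}
There is no condition on strings with both levels positive. Constants, including
those in $O(\cdot)$, depend only on $n$, $\eta$ and the levels.

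We drop $\chi$ when one sector is meant. The spatial parts of the momenta satisfy
$2|\mathbf k_i||\mathbf k_j|\le(E_j/E_i)\mathbf k_i^2+(E_i/E_j)\mathbf k_j^2$.
Therefore
\begin{equation}
k_i\cdot k_j\le-\frac12\Big(M_i^2\frac{E_j}{E_i}+M_j^2\frac{E_i}{E_j}\Big)
\le\kappa\equiv\frac2\eta . \label{kappa}
\end{equation}
This remains true if the spatial part of either vector is reflected.

For $s$ above a large constant $s_0$, the vectors $k_1,k_2$ span a Lorentzian
plane. Let $p_j$, $j\geq3$, be the component of $k_j$ orthogonal to it. These
are Euclidean vectors that contain $\vec q_{j\perp}$ among their components, so
\begin{equation}
\sum_jp_j=0,\qquad Q\equiv\sum_jp_j^2\geq P_\perp^2 .
\end{equation}
For $s\le s_0$ we set $Q=P_\perp^2$. For $s>s_0$ define
\begin{equation}
x_j=\frac2s(\kappa+1-k_1\cdot k_j),\qquad y_j=\frac2s(\kappa+1-k_2\cdot k_j).
\end{equation}
By Eq.~(\ref{kappa}) and momentum conservation, $x_j,y_j\geq2/s$, and both
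$\sum x_j$ and $\sum y_j$ equal $1+O(1/s)$. The inverse Gram matrix of
$k_1,k_2$ is
$-\frac2s\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(s^{-2})$.
Hence, for $i,j\geq3$,
\begin{equation}
k_i\cdot k_j=p_i\cdot p_j-\frac s2(x_iy_j+x_jy_i)+O(1),\qquad
p_j^2=sx_jy_j+O(1). \label{gram}
\end{equation}

Fix $z_1=0$, $z_2=\infty$, $z_n=1$, and let $\mathcal M$ be the space of
configurations of distinct points. With $z_{ij}=z_i-z_j$, the chiral
Koba--Nielsen factor is
\begin{equation}
F=\prod_{j\geq3}z_j^{-k_1\cdot k_j}\prod_{3\le i<j}z_{ij}^{k_i\cdot k_j}.
\end{equation}
Write $F_a=\prod z_{ij}^{a_{ij}}$ for general exponents, with
$i<j$ in $\{1,3,\dots,n\}$. Wick's theorem gives the amplitude, with the
coupling removed, as a finite sum
\begin{equation}
\mathcal A=\sum C_{a\tilde a}\,\mathcal I(a,\tilde a),\qquad
\mathcal I(a,\tilde a)=\int_{\mathcal M}F_a(z)F_{\tilde a}(\bar z)
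\prod_{j=3}^{n-1}d^2z_j . \label{wick}
\end{equation}
The exponents $a$ and $\tilde a$ differ from those of $F_L$ and $F_R$ by bounded
integers. The integrals are defined by analytic continuation at fixed
$a-\tilde a$. The $C_{a\tilde a}$ are polynomials in the momenta and
polarizations, so $\mathcal N=\sum|C_{a\tilde a}|$ is at most a power of $E$ if
the polarizations are. For unexcited strings $\mathcal N=1$.

A channel is a set $I\subset\{1,3,\dots,n\}$ with $2\le|I|\le n-2$. Let $s_I$ be
minus the square of its net incoming left momentum, and put
\[
\Delta_I=\min\big(1,\operatorname{dist}(s_I,\{-2,0,2,\dots\})\big).
\]

\begin{theorem}
Under assumption (\ref{H}) there is a constant $C$, independent of the torus and
of all momenta and windings, such that
\begin{equation}
|\mathcal A|\le C\,\mathcal N\,\frac{(2+|s_L|+|s_R|)^C}{\prod_I\Delta_I}\;
2^{-Q_L-Q_R},\qquad 2^{-Q_L-Q_R}\le4^{-P_\perp^2}. \label{main}
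\end{equation}
For no $n\geq4$ can the base $4$ be replaced by a larger number.
\end{theorem}

We first treat four strings, and then prove the theorem.

\subsection{The infinite linear relations at arbitrary winding}

As in \cite{LY}, let strings $1,3,4$ be unexcited. In this subsection we use
the gauge $(z_1,z_2,z_3,z_4)=(\xi,\infty,0,1)$. In each sector put
$b_j=1-k_1\cdot k_j$ and $b=b_3+b_4$, and let $p=|p_4|$. Since
$k_2\cdot k_4=k_1\cdot k_3+O(1)$, Eq.~(\ref{gram}) gives
\begin{equation}
b=\frac s2+O(1),\qquad p^2=\frac{2b_3b_4}{b}+O(1). \label{psq}
\end{equation}
We take $p_L,p_R$ large and make no further assumption on the kinematics.

An oscillator $e\cdot\alpha_{-r}$ of string 2 contributes
$(-1)^{r+1}(\xi^r\,e\cdot k_1-e\cdot k_4)$ to the integrand. A chiral state thus
becomes a polynomial $\Psi(\xi)$. The complex beta integral \cite{KLT}, applied
to each monomial, gives exactly
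\begin{equation}
\mathcal A=\pm\frac{\sin\pi b_{3R}\,\sin\pi b_{4R}}{\sin\pi b_R}
\prod_{\chi=L,R}B(b_{3\chi},b_{4\chi})\,\langle\Psi_\chi\rangle . \label{four}
\end{equation}
Here $\langle\cdot\rangle$ is the average over $[0,1]$ with weight
$\xi^{b_3-1}(1-\xi)^{b_4-1}$.

Let $N\geq2$ and $M$ be the level and level mass of string 2 in the sector
considered. Take $e^P=k_2/M$ and $e^T=-p_4/p$. Let $e^L$ be the unit vector
orthogonal to $k_2$ in the plane of $k_1,k_2$, with $e^L\cdot k_1<0$. For both
$e=e^P$ and $e=e^L$ one has $e\cdot k_1=-b/M+O(1/s)$ and
$e\cdot k_4=-b_3/M+O(1)$. The substitution rules are therefore
\begin{equation}
\alpha^T_{-r}\to(-1)^{r+1}p,\qquad
\alpha^{L,P}_{-r}\to\frac{(-1)^r}{M}(b\,\xi^r-b_3)+O(1),
\end{equation}
and all other directions give zero.

Put $X=b\xi-b_3$. Integration by parts gives
$\langle Xf\rangle=\langle\xi(1-\xi)f'\rangle$, and
$b\,\xi(1-\xi)=(b_3+X)(b_4-X)/b$. Choosing $f=X^k$,
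\begin{equation}
\Big(1+\frac kb\Big)\langle X^{k+1}\rangle
=k\,\frac{b_3b_4}{b}\langle X^{k-1}\rangle+k\,\frac{b_4-b_3}{b}\langle X^k\rangle .
\end{equation}
By induction, each moment of $X/p$ equals that of a centered Gaussian of
variance $1/2$, up to $O(1/p)$. For $r\geq2$ it follows that, in every moment,
\begin{align*}
b\,\xi^r-b_3&=X-b\,\xi(1-\xi)(1+\dots+\xi^{r-2})\\
&=-\frac{p^2}{2}(1+\dots+\xi^{r-2})+O(p).
\end{align*}
Thus only $\alpha_{-1}^T$, $\alpha_{-1}^{L,P}$ and $\alpha_{-2}^{L,P}$ reach the
order $p^r$, and $P$ is equivalent to $L$ at that order. Let $T^{(N,2m,l)}$ be
$\langle\Psi\rangle$ for
$(\alpha_{-1}^T)^{N-2m-2l}(\alpha_{-1}^L)^{2m}(\alpha_{-2}^L)^l$. Then
\begin{equation}
\frac{T^{(N,2m,l)}}{T^{(N,0,0)}}
=\Big(-\frac1M\Big)^{2m+l}\Big(\frac12\Big)^{m+l}(2m-1)!!+O(1/p). \label{ratio}
\end{equation}
Monomials that do not reduce to these have ratio $O(1/p)$. The closed string
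ratios are products of a left and a right ratio.

The numbers in Eq.~(\ref{ratio}) are those of \cite{CHLTY}. The new point is that
the error is uniform in the angle and in all compact momenta. As
$p_L,p_R\geq|\vec q_{4\perp}|$, the relations hold at large transverse momentum
in both the Mende regime and the super-high winding regime. The polarizations of
\cite{LY,LTY} have no compact components. They are related to ours by a Lorentz
transformation that depends on the kinematics, and this change of basis hides
the constant ratios.

\subsection{The Gaussian bound and the absence of a hard power law}

The power-law arguments of \cite{LY,LTY} require $s_L+s_R$, or each of $s_L$ and
$s_R$, to stay constant as $|\vec q_1|\to\infty$. Applying Eq.~(\ref{kappa}) with
$\vec q_2$ reversed gives $-k_1\cdot k_2\geq2|\vec q_1|^2-\kappa$, and so
\[
s_L,\ s_R\geq4|\vec q_1|^2-O(1).
\]
These conditions therefore have no solution. Equation~(\ref{kappa}) also forbids
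the cancellation between large left and right invariants proposed in
\cite{Mende}. The theorem excludes every other mechanism as well. To prove it we
work first in one sector, with $s>s_0$.

\subsubsection*{Light-cone geometry}
For $z\in\mathcal M$ define
\begin{equation}
\rho(w)=u+i\sigma=\sum_{j\geq3}x_j\log(1-w/z_j).
\end{equation}
The potential $u$ and the form $d\sigma$ are single valued, and $u(0)=0$. A
descending gradient line of $u$ ends at some $z_j$ or at one of the finitely
many critical points. Let $U_j$ be the basin of $z_j$, including $z_j$. The
basins are disjoint and open. Their complement consists of the critical points
and finitely many flow lines.

Since $d\sigma$ vanishes along flow lines, the form $1_{U_j}d\sigma/x_j$ is
closed as a distribution on $\mathbb C\setminus\{z_j\}$. It is locally bounded
there, and its period is $2\pi$. It therefore has a locally Lipschitz primitive
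\[
\theta_j:\mathbb C\setminus\{z_j\}\to\mathbb R/2\pi\mathbb Z,\qquad\theta_j(0)=0,
\]
which is constant on every other basin.

The function $\zeta_j=\exp(u/x_j+i\theta_j)$ sends flow lines to rays. It maps
$U_j$ conformally onto a plane with finitely many radial slits running to
infinity. Each slit begins at $\exp(u(c)/x_j+i\theta_j(c))$ for a critical point
$c$. The derivative $c_j=|\zeta_j'(z_j)|$ is given by
\begin{equation}
x_j\log c_j=\sum_{i\neq j}x_i\log|z_{ij}|-\sum_ix_i\log|z_i| , \label{cj}
\end{equation}
where from now on sums run over outgoing strings. We write $r_j$ for the
conformal radius of $U_j$ at $z_j$.

The plane slit along $[1,\infty)$ has conformal radius $4$ at the origin. This is
the source of the constant in the theorem. We approximate it by the image $D$ of
the unit disk under
\[
w\mapsto\frac{(1+\varrho)^2w}{(1+\varrho w)^2},\qquad\varrho=1-\frac1s .
\]
This map is univalent and strictly starlike on the closed disk. Hence
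$D=\{\log|\zeta|<\varphi(\arg\zeta)\}$ with $\varphi$ smooth, $\varphi(0)=0$ and
$0\le\varphi\le2\log2s$. The conformal radius of $D$ is $(2-1/s)^2$. Set
\begin{equation}
h(w)=\sum_jx_j\,\varphi(\theta_j(w)),\qquad h(0)=0 .
\end{equation}
We call $z$ \emph{balanced} if $|u(c)-h(c)|\le s^{-2}$ at every critical point
$c$ of $u$.

\begin{lemma}\label{deform}
The identity map of $\mathcal M$ is homotopic to a map whose values are all
balanced.
\end{lemma}

\begin{proof}
For $0<\delta\le1$ and $0\le\lambda\le1$ put $v=\delta u+\lambda h$. On $U_j$ we
have $dh=\varphi'(\theta_j)\,d\sigma$. So $dv+i\,d\sigma$ is proportional to
$dw+\mu\,d\bar w$, with
\[
\mu=\frac{\delta-1+i\lambda\varphi'(\theta_j)}{\delta+1-i\lambda\varphi'(\theta_j)}\,
\frac{\overline{\rho'}}{\rho'}\quad\text{on }U_j .
\]
Here $\sup|\mu|<1$, uniformly when $\delta$ is bounded away from zero. Let $\psi$
be the quasiconformal homeomorphism of the sphere with Beltrami coefficient $\mu$
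that fixes $0,1,\infty$ \cite{AB}. Put $z_j^*=\psi(z_j)$, and mark the objects
attached to $z^*$ with a star.

Local primitives of $dv+i\,d\sigma$ are Lipschitz solutions of the same Beltrami
equation, so they are holomorphic functions of $\psi$. Thus $v\circ\psi^{-1}$ is
harmonic away from the $z_j^*$. It tends to $-\infty$ at $z_j^*$ with flux
$2\pi x_j$, tends to $+\infty$ at infinity, and vanishes at $0$. By B\^ocher's
theorem it equals $u^*$.

The map $\psi$ carries $d\sigma$ to $d\sigma^*$. Along flow lines $h$ is
constant, so $v$ decreases with $u$. Hence $\psi$ preserves flow lines, critical
points and basins. The difference $\theta_j^*\circ\psi-\theta_j$ is continuous,
constant on each basin and zero at $0$, so it vanishes. Therefore
$h^*\circ\psi=h$, and for $\lambda=1$
\begin{equation}
u^*(\psi(c))-h^*(\psi(c))=\delta\,u(c). \label{bal}
\end{equation}

It remains to check continuity. The condition $w\in U_j$ is open in $(z,w)$, and
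the basins have full measure. Along a convergent sequence of configurations, the
forms $d\theta_j$ therefore converge almost everywhere and locally boundedly.
Then $\theta_j$ converges locally uniformly, and $\mu$ converges almost
everywhere. Under such convergence, with $\sup|\mu|$ bounded away from $1$, the
normalized solutions $\psi$ converge locally uniformly \cite{AB}. So $z^*$ is
continuous in $(z,\delta,\lambda)$.

Now move $(\delta,\lambda)$ linearly from $(1,0)$, where $z^*=z$, to
$\big(s^{-2}/(1+\max_c|u(c)|),\,1\big)$. By Eq.~(\ref{bal}) the endpoint is
balanced.
\end{proof}

\begin{lemma}\label{small}
If $z$ is balanced, then $\big|\log|z_{ij}|\big|\le C\log s$ for all distinct
$i,j$ in $\{1,3,\dots,n\}$, and $|F(z)|\le s^C\,2^{-Q}$.
\end{lemma}

\begin{proof}
\emph{Distances.} Call $0,z_3,\dots,z_n$ the marked points. Suppose that the ring
$R_1<|w-w_0|<R_2$ contains none of them, and has at least two on its inner side
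and at least one on its outer side. We claim that $R_2/R_1\le s^C$.

Let $J\neq\emptyset$ be the set of inner outgoing points, and put
$x_J=\sum_Jx_j\geq2/s$. For $4R_1\le|w-w_0|\le R_2/10s$, the inner and outer
terms of $\rho$ give
\begin{equation}
|(w-w_0)\rho'-x_J|\le\frac{x_J}3+\frac2{10s-1}\le\frac{x_J}2 . \label{radial}
\end{equation}
In the same range $u=x_J\log|w-w_0|+\text{const}+O(x_J)$. So, if $R_2/R_1$ is
large, the ring contains a cylinder of closed level curves on which $u$ varies by
at least $x_J(\log(R_2/R_1)-\log s-C)$.

Extend it to a maximal cylinder of level curves that avoid $0$ and the critical
points. The extension cannot reach $u=-\infty$, because the curves enclose two
marked points. It cannot reach $u=+\infty$, because they omit one. Each end
therefore contains $0$ or a critical point, and there $|u-h|\le s^{-2}$.

A descending flow line cannot leave the interior of a level curve. So the
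cylinder meets only the basins $U_j$ with $j\in J$, and the other $\theta_i$ are
constant on its closure. Thus $h$ varies by at most $2x_J\log2s$, and $u$ varies
by at most $2x_J\log2s+2s^{-2}$. Comparing the two estimates proves the claim.

Take $w_0$ to be one of a closest pair of marked points, and order the others by
their distance from $w_0$. By the claim, successive distances have ratio at most
$s^C$. Since $|z_n-z_1|=1$, all distances lie in $[s^{-C},s^C]$.

\emph{Conformal radii.} Equation~(\ref{radial}) with $J=\{j\}$ and $w_0=z_j$
shows that $U_j$ contains a disk of radius $s^{-C}$ about $z_j$. Koebe's theorem
gives $r_j\le4|z_{ij}|$. Hence $\log r_j=O(\log s)$.

At a critical point,
$u(c)/x_j\geq h(c)/x_j-1/s\geq\varphi(\theta_j(c))-1/s$. So no slit of
$\zeta_j(U_j)$ enters $e^{-1/s}D$. Conformal radius is monotone under inclusion,
and therefore
\begin{equation}
\log(c_jr_j)\geq\log4-O(1/s). \label{koebe}
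\end{equation}

\emph{The Koba--Nielsen factor.} Nehari's inequality \cite{Nehari} states that
for disjoint simply connected plane domains $U_j\ni z_j$, and real $t_j$ with
$\sum t_j=0$,
\[
\sum_{i\neq j}t_it_j\log|z_{ij}|\le-\sum_jt_j^2\log r_j .
\]
It expresses the positivity of the logarithmic energy of the neutral measure
$\sum t_j\omega_j$, where $\omega_j$ is the harmonic measure of $U_j$ at $z_j$.
We apply it to each component of the $p_j$. All logarithms of distances and
radii are $O(\log s)$, so Eqs.~(\ref{gram}) and (\ref{cj}) give
\begin{align*}
\log|F|&=-\frac s2\sum_jx_jy_j\log c_j
+\frac12\sum_{i\neq j}p_i\cdot p_j\log|z_{ij}|+O(\log s)\\
&\le-\frac s2\sum_jx_jy_j\log(c_jr_j)+O(\log s)\\
&\le-Q\log2+O(\log s).
\end{align*}
The last step uses Eq.~(\ref{koebe}) and $s\sum x_jy_j=Q+O(1)$.
\end{proof}

\subsubsection*{From the integrand to the amplitude}
The deformation depends on the kinematics, so we must also control the size of
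the deformed contour. Let $\widehat{\mathcal M}$ be the covering of $\mathcal M$
on which all $\log z_{ij}$ are single valued, and let
$dz=dz_3\wedge\dots\wedge dz_{n-1}$. For real parameters $t=(a,V,T)$ define
\[
G_t=\{z\in\mathcal M:\ |F_a|\le e^V,\ \big|\log|z_{ij}|\big|\le T\text{ for all }i,j\}.
\]

\begin{lemma}\label{uniform}
Fix a compact integer $(n-3)$-cycle $\Gamma$ in $\widehat{\mathcal M}$ and a
number $\beta_0$. Suppose that the identity of $\mathcal M$ is homotopic to a map
into $G_t$. Then for all complex $\beta_{ij}$ with $|\beta_{ij}|\le\beta_0$,
\[
\Big|\int_\Gamma F_{a+\beta}\,dz\Big|\le Ce^{V+CT},
\]
where $C$ depends only on $\Gamma$ and $\beta_0$.
\end{lemma}

\begin{proof}
The family $G_t$ is definable in the real exponential field, which is o-minimal
\cite{Wilkie}. We use the trivialization theorem \cite[Ch.~9]{vdD}. It divides
the parameter space into finitely many path connected cells with the following
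property. For a base point $t_0$ of a cell, there is a continuous definable family
of homeomorphisms $g_t$ of $\mathcal M$, indexed by the cell, such that
$g_{t_0}=\mathrm{id}$, $g_t(G_{t_0})=G_t$, and $g_t$ preserves each set
$\{z_{ij}\in\mathbb R_{>0}\}$.

Discard the cells on which the hypothesis never holds. In each remaining cell
choose $t_0$ where it holds. Lifting the homotopy moves $\Gamma$ to a cycle over
$G_{t_0}$. By definable triangulation \cite[Ch.~8]{vdD}, this cycle is homologous
to a finite sum $\Gamma_0$ of lifted definable simplices in $G_{t_0}$.

Transport $\Gamma_0$ by the lift of $g_t$ along a path in the cell. The result is
a cycle $\Gamma_t$ over $G_t$, homologous to $\Gamma$, with the same number of
simplices and the same coefficients. Stokes' theorem holds for definable
simplices \cite{Huber}, so we may integrate over $\Gamma_t$.

Each $\arg z_{ij}$ changes by less than $2\pi$ during the transport, and only
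finitely many $\Gamma_0$ occur. Hence $|F_{a+\beta}|\le Ce^{V+CT}$ on $\Gamma_t$.
In a definable family, the finite fibers have uniformly bounded cardinality
\cite[Ch.~3]{vdD}. So the projection of each simplex to a real coordinate
$(n-3)$-plane is at most $C$-to-one outside a null set, and its image lies in a
cube of side $2e^T$. Expanding $dz$ in real coordinates gives
$\int_{\Gamma_t}|dz|\le Ce^{(n-3)T}$.
\end{proof}

Lemmas~\ref{deform} and \ref{small} supply the hypothesis of Lemma~\ref{uniform},
with $F_a=F$, $V=-Q\log2+C\log s$ and $T=C\log s$. Thus, for every fixed $\Gamma$
and every bounded complex shift of the exponents of $F$,
\begin{equation}
\Big|\int_\Gamma F_{a+\beta}\,dz\Big|\le C(2+|s|)^C\,2^{-Q}. \label{chiral}
\end{equation}

This also holds for $s\le s_0$. In that case Eq.~(\ref{kappa}) and momentum
conservation bound all the $k_i\cdot k_j$, and hence the integral. To bound
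$Q=P_\perp^2$, let $k_j'$ be $k_j$ with $\vec q_{j\perp}$ reversed. The numbers
$-k_j'\cdot k_i$, $i\geq3$, are bounded below and have the bounded sum
$-k_j\cdot(k_1+k_2)$. The one with $i=j$ is $M_j^2+2|\vec q_{j\perp}|^2$, so
$\vec q_{j\perp}$ is bounded.

Each channel $I$ labels a boundary divisor of $\mathcal M$. In a normal
coordinate $\tau$, the form $F_a\,dz$ behaves there as
$\tau^{\alpha_I}d\tau/\tau$. We need three standard facts about the integrals in
Eq.~(\ref{wick}).
\begin{enumerate}
\item[(i)] The KLT formula writes
$\mathcal I(a,\tilde a)=\sum S_{\gamma\gamma'}Z_\gamma(a)Z_{\gamma'}(\tilde a)$.
Here $Z_\gamma$ is the integral over a real ordering $\gamma$, and
$S_{\gamma\gamma'}$ is a Laurent polynomial in the $e^{i\pi a_{ij}}$ with bounded
degree and coefficients. See \cite{KLT,BDSV}, and \cite{GYY} for winding states.
\item[(ii)] The product $Z_\gamma(a)\prod_I(1-e^{2\pi i\alpha_I})$, taken over the
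channels planar in $\gamma$, is the integral of $F_a\,dz$ over a fixed compact
cycle in $\widehat{\mathcal M}$, up to a phase monomial. This cycle is the
generalized Pochhammer contour \cite{MY,EM}.
\item[(iii)] The only singularities of $\mathcal I$ are simple poles on the
hyperplanes $\alpha_I\in\mathbb Z_{\le0}$. This follows by Taylor expansion at the
divisors.
\end{enumerate}
When the points of $I$ collide, an oscillator $\alpha_{-r}$ of one of them
supplies at most $r$ inverse powers of $\tau$. With the mass shell conditions,
this shows that in each term of Eq.~(\ref{wick})
\begin{equation}
\alpha_I=-1-\frac{s_I}2+\text{(a nonnegative integer)}. \label{alpha}
\end{equation}

Now add the same complex number $\epsilon$ to all entries of $a$ and $\tilde a$.
Then $\alpha_I(\epsilon)=\alpha_I+n_I\epsilon$, where $n_I$ is a nonzero integer
with $|n_I|\le n^2$. Facts (i) and (ii), with Eq.~(\ref{chiral}) in each sector,
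give for $|\epsilon|\le1$
\[
|\mathcal I(\epsilon)|\prod_I|1-e^{2\pi i\alpha_I(\epsilon)}|^2\le C\,W,\qquad
W=(2+|s_L|+|s_R|)^C\,2^{-Q_L-Q_R}.
\]
Let $\nu_I$ be an integer nearest to $\alpha_I$. By (iii), the function
\[
\mathcal I(\epsilon)\prod_{I:\,\nu_I\le0}(\alpha_I(\epsilon)-\nu_I)
\]
is holomorphic for $|\epsilon|\le1/4n^2$. Choose a radius in $[1/8n^2,1/4n^2]$ at
distance at least $1/C$ from the finitely many numbers
$|\alpha_I-\nu_I|/|n_I|$. On the circle of this radius every
$\alpha_I(\epsilon)$ stays a fixed distance from the integers, so the function is
at most $CW$. By the maximum principle the same holds at $\epsilon=0$.

For $\nu_I\le0$, Eq.~(\ref{alpha}) gives $|\alpha_I-\nu_I|\geq\Delta_I/2$. Hence
$|\mathcal I|\le CW/\prod_I\Delta_I$. Summing over the terms of Eq.~(\ref{wick})
proves Eq.~(\ref{main}).

\subsubsection*{Optimality}
Take tachyons without compact momentum, on a circle. For $n=4$ at right angles,
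$b_3=b_4=s/4+O(1)$ and $P_\perp^2=s/2+O(1)$. Stirling's formula in
Eq.~(\ref{four}) gives $4^{-P_\perp^2}$, up to a power of $s$ and the sine factors.

For $n>4$ we attach a collinear jet to string 1. Let $\ell,\bar\ell$ be opposite
null vectors along an axis, with $-2\ell\cdot\bar\ell=S$. In a three-dimensional
transverse subspace choose $e_0,\dots,e_{n-4}$ with $e_r^2=2$ and
$e_r\cdot e_{r-1}=1$. Let $\mathsf p$ be a transverse vector orthogonal to this
subspace, with $\mathsf p^2=S/4+2$. Put
\begin{gather*}
k_1=(n-3)\ell+e_{n-4},\qquad k_2=\bar\ell-e_0,\qquad
k_{3,4}=\tfrac12(\ell+\bar\ell)\pm\mathsf p,\\
k_{4+r}=\ell+e_r-e_{r-1}\qquad(1\le r\le n-4).
\end{gather*}
These momenta are on shell and conserved, and they satisfy (\ref{H}) for large
$S$. Equation~(\ref{gram}) gives $P_\perp^2=S/2+O(1)$.

The $n-4$ nested channels $\{1,n\},\{1,n,n-1\},\dots$ lie on the tachyon pole. By
factorization, the multiple residue is a nonzero constant times the right angle
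four-point amplitude with $s=S$.

Any other channel that does not separate $2,3,4$ has $s_I=-|\sum c_re_r|^2$, with
two nonadjacent $c_r$ nonzero. This varies when the last of these $e_r$ is rotated
about $e_{r-1}$, so it avoids the poles for generic $e_r$. In the remaining
channels $s_I$ is a nonconstant affine function of $S$. We can therefore let
$S\to\infty$ while these $\Delta_I$ and the sine factors stay away from zero.

Along this sequence, $|\mathcal A|\prod_I\Delta_I$, evaluated as a limit at the
nested poles, is at least $S^{-C}4^{-P_\perp^2}$. No larger base is possible, and
the proof of the theorem is complete.

\medskip
Equation~(\ref{chiral}) and the same removal of poles apply to a single
$Z_\gamma$. Open strings with Wilson lines therefore obey the corresponding bound
with the factor $2^{-Q}$, in units $\alpha'=1/2$.

In summary, suppose that $\mathcal N$ and the $\Delta_I^{-1}$ grow at most as
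powers of $E$. Under (\ref{H}), a tree amplitude can then be as large as an
inverse power of $E$ only if $Q_L+Q_R=O(\log E)$. Large winding can make the
energy much larger than the transverse momenta, but at no multiplicity does it
weaken the Gaussian bound in those momenta.

\end{document}
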